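\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{\bf The optimal competitive ratio of online scheduling\\ on unrelated machines is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study makespan minimization on unrelated machines when jobs arrive over list and belong to a given finite set of types. We prove that it is undecidable whether a $\rho$-competitive online algorithm exists, even if $\rho$ and the number of machines are fixed constants. We also construct one set of job types whose optimal ratio is attained by an online algorithm, but by no computable one. For every set of types, on the other hand, an algorithm within $\epsilon$ of the optimal ratio can be computed. This last result cannot be made uniform in the number of machines: if each machine is available in $n$ copies, then no algorithm approximates the supremum of the optimal ratio over $n$. For unrelated machines with given job types, these theorems answer the question of Chen, Ye and Zhang on the hardness of finding optimal online algorithms, and the question of Megow and Wiese on approximating the ratio over all numbers of machines. Both questions remain open for identical machines.

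\bigskip
\noindent{\bf Keywords:} Competitive analysis; Online scheduling; Undecidability.
\end{abstract}

\section{Introduction}

G\"unther et al.~\cite{GMMW} showed that the design of online algorithms can sometimes be left to a computer. Their \emph{competitive ratio approximation schemes}, or competitive schemes for short, take an accuracy $\epsilon$ and produce an online algorithm whose ratio is within a factor $1+\epsilon$ of the best possible. Chen, Ye and Zhang~\cite{CYZ} and Megow and Wiese~\cite{MW} obtained such schemes for makespan minimization with jobs arriving over list. Between them they cover identical, related and unrelated machines.

Two questions were left open. The first concerns exactness. Chen, Ye and Zhang compute an optimal algorithm for identical machines with bounded integer processing times. They ask whether finding an optimal online algorithm is hard in general. As a test case they ask whether the existence of a $\rho$-competitive algorithm on $m$ identical machines can be decided in any time $f(m,\rho)$. The second question concerns uniformity. A scheme handles one value of $m$ at a time, and Megow and Wiese ask for an approximation of the optimal ratio over all $m$.

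Few exact ratios are known. For identical machines, a model that goes back to Graham~\cite{Gra}, the ratio over all $m$ lies between $1.887111$~\cite{XT} and about $1.92$~\cite{FW}. For unrelated machines it is $\Theta(\log m)$~\cite{AAFPW,ANR}. Optimal algorithms can be computed for preemptive scheduling on related machines~\cite{EJS}, and some problems with finitely many states can be analyzed by automata and graph games~\cite{AKL,CPKS}. On the negative side, PSPACE-hardness is known for metrical task systems~\cite{BI} and for the online chromatic number~\cite{BV}. Undecidability has been proved for the stability of queueing systems~\cite{Gam}, and noncomputable optimal strategies occur in online learning with infinite hypothesis classes~\cite{HB}. We know of no earlier undecidability result for the competitive ratio of a classical online problem.

We consider unrelated machines with a finite set $\J$ of job types that is known in advance. The description of such a problem is just a matrix of processing times. Write $\rho(\J)$ for its optimal deterministic competitive ratio. We prove the following.
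\begin{itemize}
\item There are constants $m_0$ and $\rho_0$ such that it is undecidable whether a given $\J$ on $m_0$ machines has $\rho(\J)\le\rho_0$ (Theorem~\ref{th:main}).
\item Every $\J$ has a competitive scheme (Theorem~\ref{th:scheme}).
\item For one fixed $\J$, optimal online algorithms exist and none of them is computable (Theorem~\ref{th:noncomp}).
\item If $\J^n$ has $n$ copies of every machine of $\J$, then no algorithm approximates $\sup_n\rho(\J^n)$ to a given accuracy (Theorem~\ref{th:copies}).
\end{itemize}
Thus in this model a competitive scheme needs both its error $\epsilon$ and its dependence on the number of machines, whatever running time is allowed.

\paragraph{General Ideas}
We let the adversary spell out a computation of a counter program, one job per instruction. As is usual in undecidability proofs for games, see Jan\v{c}ar~\cite{Jan}, a false step is punished by the opponent. The difficulty is that a scheduling problem has no control states. Any job may come at any time, and the offline optimum does not depend on the order of the jobs.

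The order is therefore recorded in the loads of the online algorithm. There is an efficient way to schedule the jobs, but switching to it takes a little spare room. While the computation is correct there is no such room, and every decision is forced. The first false step raises the optimum enough to permit the switch, and the scheduler is then safe forever. A halting instruction defeats a scheduler that has not switched.

We first carry this out in a game in which every machine has its own capacity, which depends on the jobs released. We then express all these capacities through the single bound $\rho\cdot\OPT$. To this end we add machines that only the offline schedule can afford to use, and auxiliary jobs with which the adversary can test any one capacity exactly.

\section{Structuring Instances}\label{se:structure}

A \emph{job type} on $m$ machines is a vector of processing times in $(\mathbb{Q}_{>0}\cup\{\infty\})^m$ with at least one finite entry. When defining a type we list only its finite entries. By scaling, all of them can be made integers.

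Given a finite set $\J$ of types, the adversary releases a list of jobs of these types, and each job is assigned irrevocably before the next is seen. An online algorithm is any deterministic rule for doing so; it need not be computable. It is \emph{$\rho$-competitive} if its makespan is at most $\rho\cdot\OPT$ on every list, and $\rho(\J)$ is the infimum of the achievable $\rho$. Let $\rho_N(\J)$ be the optimal ratio on lists of at most $N$ jobs. There are only finitely many rules for such lists. Hence, by K\"onig's lemma, $\rho(\J)=\sup_N\rho_N(\J)$ and this value is attained.

\subsection{Private machines}

Fix an integer $\rho\ge2$ and a complete binary tree of height $D=2(\rho-1)$. Its leaves are machines, called \emph{private}. All other machines are \emph{public}. For each node there is a type of \emph{tree job}, which takes time $1$ on every leaf below the node. Part (b) of the next lemma uses the halving adversary of Azar, Naor and Rom~\cite{ANR}.

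\begin{lemma}\label{le:tree}
Suppose that $\J$ contains the tree jobs and that every other type can run on a public machine.
\begin{itemize}
\item[(a)] The tree jobs can be scheduled online so that their load on every leaf is at most $\rho\cdot\OPT$.
\item[(b)] We have $\rho(\J)\ge\rho$. On a list without tree jobs, a $\rho$-competitive algorithm never uses a private machine.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Each inner node passes its own jobs, and those received from its parent, alternately to its two children. Fix a leaf, and let $n_h$ be the number of jobs released at its ancestor of height $h$. By induction along the path, the leaf receives at most $\lceil\sum_h n_h2^{-h}\rceil$ jobs. Let the integer $T$ be the optimal makespan of the tree jobs alone. Then $S_h=n_0+\dots+n_h\le2^hT$, and
$$\sum_{h=0}^D\frac{n_h}{2^h}=\sum_{h=0}^{D-1}\frac{S_h}{2^{h+1}}+\frac{S_D}{2^D}\le\Big(\frac D2+1\Big)T=\rho T.$$
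Since $\rho T$ is an integer, the claim follows.

(b) Take a list without tree jobs, and an integer $T\ge1$ such that the list fits on the public machines within time $T$. The adversary continues from the root. At a node of height $h\ge1$ it releases $2^{h-1}T$ jobs, which raises the average load below the node by $T/2$. It then moves to the child with the larger average load. At the final leaf it releases $T$ jobs. This leaf ends with load at least $\rho T$, and with more if some private machine was used before. Offline, the jobs of each inner node go below the child that was not chosen, so $\OPT\le T$.
\end{proof}

\subsection{Counter programs}

A \emph{program} has states $1,\dots,Q$, three nonnegative counters $z_1,z_2,z_3$ and finitely many instructions. The \emph{start} instruction is enabled only at the beginning, and it enters state $1$ with all counters zero. Every other instruction leads from a state $q$ to a state $q'$, may test conditions $z_h=0$ or $z_h\ge1$, and changes each counter by at most $1$. It decrements $z_h$ only if it tests $z_h\ge1$. It is enabled if the current state is $q$ and its tests hold.

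A \emph{run} is a sequence of instructions, each enabled in its turn. Some instructions are marked \emph{fatal}, and the program \emph{halts} if some run contains one. Halting is complete for the recursively enumerable sets, already for programs that use two counters~\cite{Min}.

Call a program \emph{regular} if, in every run and for every step $N\ge2$, each counter is zero after some step $N'$ with $N/15\le N'<N$.

\begin{lemma}\label{le:regular}
Every two-counter program can be effectively simulated by a regular program.
\end{lemma}
\begin{proof}
After each instruction, move $z_1$ to $z_3$ and back, and then move $z_2$ to $z_3$ and back. The instruction and the four moves form a cycle of $2(z_1+z_2)+5$ steps, during which each counter is zero at some point. All counters are zero after step $1$. After step $N'$ their sum is less than $N'$, so the next full cycle ends by step $5N'+7\le12N'$.
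\end{proof}

\section{Constructing a Capacity Game}\label{se:game}

A \emph{capacity game} has $s$ servers and finitely many job types. Type $j$ has a \emph{cost} $c_{ij}$ on server $i$, which is a positive integer or $\infty$, and is finite for some $i$. The adversary releases jobs and the scheduler assigns them online. We write $x_i$ for the total cost assigned to server $i$.

Every server also has $k$ \emph{registers}, initially zero. When a job of type $j$ is released, a positive integer \emph{weight} $w_{ij}$ is added to one specified register $r_i(j)$ of each server $i$. This happens regardless of where the job is assigned. The \emph{level} $L_i$ is the largest register value of server $i$. Its \emph{capacity} $F_i$ is the largest convex combination of its register values whose coefficients $\alpha_r$ satisfy
\begin{equation}\label{eq:adm}
\alpha_{r_i(j)}\,w_{ij}\le c_{ij}\qquad\text{for all types }j.
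\end{equation}
Such coefficients will always exist in our games. Clearly $F_i\le L_i$, and neither quantity ever decreases. We shall see in Section~\ref{se:real} that keeping $x_i\le F_i$ is sufficient for a certain competitive ratio, and that keeping $x_i\le L_i$ is necessary for it on suitable plays.

\subsection{The game of a program}

Encode the configuration of a program by the vector
$$v=(v_1,\dots,v_9)=(-1,\ q,\ Q-q,\ z_1,-z_1,\ z_2,-z_2,\ z_3,-z_3),$$
and put $v=0$ before the start. An instruction $t$ adds a fixed vector $\Delta_t$. It is enabled exactly when $v_g\le\tau_{tg}$ for all coordinates $g$ that it \emph{tests}, as follows.
\begin{itemize}
\item The start tests $v_1\le0$, $v_2\le0$ and $v_3\le0$.
\item An instruction leaving state $q$ tests $v_1\le-1$, $v_2\le q$ and $v_3\le Q-q$. It expresses $z_h=0$ by $v_{2h+2}\le0$, and $z_h\ge1$ by $v_{2h+3}\le-1$.
\end{itemize}
Note that $\tau_{tg}\ge-1$ and $|\Delta_{tg}|\le Q$.

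Let $K=100Q$ and $\beta=K/25$. The game has a main server $0$ and \emph{guards} $1,\dots,9$. Each server has registers $0,\dots,9$. There are two kinds of job types.
\begin{itemize}
\item An \emph{instruction} $t$ always adds to register $0$. Its weight is $K$ on server $0$ and $K+\Delta_{tg}$ on guard $g$. On server $0$ it costs $K$, or $K+1$ if it is fatal. On each guard $g$ that it tests it costs $K+\Delta_{tg}+\tau_{tg}+1$.
\item The \emph{pump} of guard $g$ adds weight $K$ to register $g$ of every server. It costs $K$ on guard $g$ and $\beta$ on server $0$.
\end{itemize}
All other costs are infinite. Observe that every instruction costs exactly $K$ on guard $1$.

On a guard no weight exceeds the corresponding cost, so $F_g=L_g$. Suppose that $N$ instructions and $P_g$ pumps of guard $g$ have been released. On server $0$, give coefficient $\beta/K$ to each register $g$ with $P_g>N$, and the remainder to register $0$. This satisfies \eqref{eq:adm} and yields
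\begin{equation}\label{eq:main}
F_0\ge KN+\beta\sum_g(P_g-N)^+,
\end{equation}
where $y^+=\max\{y,0\}$.

\subsection{The strategy for the adversary}

The \emph{honest play} of a run has one round for each step. A round consists of the instruction, followed by one pump of every guard.

\begin{lemma}\label{le:adv}
A scheduler that keeps $x_i\le L_i$ for all $i$ during an honest play assigns each instruction to server $0$ and each pump to its guard. At the end of a round, $L_0=x_0$ and $L_g-x_g=v_g^+$ for every guard $g$. Such a scheduler cannot assign a fatal instruction.
\end{lemma}
\begin{proof}
Assume inductively that all servers have load $K(N-1)$ when round $N$ begins. Let $v$ be the configuration and $t$ the instruction released. On a tested guard $g$, it would produce the load $KN+\Delta_{tg}+\tau_{tg}+1$. Since $v_g\le\tau_{tg}$, this exceeds the value $KN+v_g+\Delta_{tg}$ of register $0$. It also exceeds the value $K(N-1)$ of the other registers. So $t$ must go to server $0$, whose level is $KN$ throughout the round. A fatal instruction does not fit there. Any other instruction fills the server, and the pumps must then go to their guards. All loads are now $KN$, and the formulas for the levels follow.
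\end{proof}

\subsection{The strategy for the scheduler}

\begin{lemma}\label{le:sched}
If the program does not halt, the scheduler can keep $x_i\le F_i$ for all $i$ on every list.
\end{lemma}
\begin{proof}
The scheduler \emph{accepts} instructions until, at most once, it \emph{escapes}. The accepted instructions form a run. Let $a$ be their current number and $v$ the configuration they reach. Both remain fixed after the escape.

At all times, a pump goes to its guard if it is among the first $a$ pumps of its type, and to server $0$ otherwise. Before the escape, an instruction $t$ is handled by the first case that applies.

\smallskip
\noindent\textbf{Case 1.} Some $P_g$ exceeds $a$. Escape by putting $t$ on guard $1$. Here $Ka+c_{1t}=K(a+1)\le KP_g\le F_1$.

\noindent\textbf{Case 2.} The instruction is not enabled. Escape by putting it on a tested guard $g$ with $v_g\ge\tau_{tg}+1$. Here $Ka+c_{gt}\le K(a+1)+v_g+\Delta_{tg}\le F_g$.

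\noindent\textbf{Case 3.} Otherwise accept $t$ and put it on server $0$. It is not fatal, because the program does not halt.

\smallskip
After the escape, instructions go alternately to server $0$ and guard $1$, beginning with server $0$.

We check server $0$ first. By Case 1, it always holds exactly $(P_g-a)^+$ pumps of guard $g$. Before the escape $N=a$, so its load is the right-hand side of \eqref{eq:main}. Suppose now that $\ell\ge0$ instructions have followed the escaping one. Then $N=a+\ell+1$ and
$$x_0\le Ka+\beta\sum_g(P_g-N)^++(\ell+1)\Big(12\beta+\frac{K+1}2\Big)\le F_0,$$
since $12\beta+(K+1)/2\le K$. We have allowed for twelve types of pumps here, for use in Appendix~\ref{ap:noncomp}.

A guard $g$ without instructions has load at most $KP_g\le F_g$. The inequalities in Cases 1 and 2 leave room for all $a$ pumps of the guard that takes the escaping job. It remains to check guard $1$ for $\ell\ge2$. Its load is at most $Ka+K+\ell K/2$. Its register $0$ has value at least $Ka-1+(\ell+1)(K-1)$, which is larger by $\ell K/2-\ell-2>0$.
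\end{proof}

\section{Realizing the Game on Unrelated Machines}\label{se:real}

This section proves the main theorem.

\begin{theorem}\label{th:main}
There are integers $m_0$ and $\rho_0$ for which the following problem is undecidable: given a finite set $\J$ of job types on $m_0$ unrelated machines, does $\J$ admit a $\rho_0$-competitive online algorithm? The problem is complete for the complements of recursively enumerable sets.
\end{theorem}

\subsection{The instance}\label{se:instance}

Take a capacity game with $s\ge2$ servers and $k$ registers per server, in which all weights are at most $2K$. Let $B$ be an integer such that no weight exceeds $B$ times the smallest cost. Put
$$M=2K,\qquad H=\max\{60,sB\},\qquad u=M/H,\qquad\rho=s(B+BH+k).$$

Each server $i$ becomes a public machine $i$. The private machines are the leaves of the tree for $\rho$. Among them we select distinct machines $(i,r)$ for all registers, $\eta_{ii'}$ for all ordered pairs $i\ne i'$, and $e_i$ for all $i$. These are fewer than $\rho$ machines, so there are enough leaves.

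For each server $i$ define \emph{prices} on the machines. For all $i'\ne i$ and all $r$, let
$$\pi_i(i)=1,\qquad\pi_i(i')=B,\qquad\pi_i(\eta_{ii'})=BH,\qquad\pi_i((i',r))=1.$$
These sum to $1+(s-1)(B+BH+k)<\rho-1$. Choose $\pi_i(e_i)>0$ so that the total becomes $\rho-1/M$. All other prices are zero, including those of the registers of $i$ itself.

The set $\J$ consists of the tree jobs and the following types.
\begin{itemize}
\item A \emph{game job} of type $j$ takes time $c_{ij}$ on machine $i$ and time $Mw_{ij}$ on machine $(i,r_i(j))$, for every $i$.
\item For $i'\ne i$, the \emph{blocker} of $i$ with target $i'$ takes time $BM$ on $i$, time $M$ on $i'$, and time $u$ on $\eta_{ii'}$.
\item Let $\mu$ be $i$ or a private machine with $\pi_i(\mu)>0$. The \emph{filler} of $i$ for $\mu$ takes time $u$ on $\mu$ and time $\pi_i(\mu)u$ on $i$.
\end{itemize}
The blockers and fillers of $i$ are its \emph{auxiliary jobs}. Their times are chosen to give the following property.
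\begin{quote}
$(*)$ Wherever an auxiliary job of $i$ can run, its time multiplied by the price $\pi_i$ of the machine equals its time on machine $i$.
\end{quote}
Let $\Phi_i$ be the total time that the released auxiliary jobs of $i$ would take on machine $i$.

\subsection{From strategies to online algorithms}

\begin{lemma}\label{le:upper}
If the scheduler can always keep $x_i\le F_i$ in the game, then $\J$ admits a $\rho$-competitive algorithm.
\end{lemma}
\begin{proof}
Schedule tree jobs by Lemma~\ref{le:tree}(a), game jobs by the strategy, and auxiliary jobs of $i$ on machine $i$. The load of machine $i$ is at most $\Phi_i+F_i$. We bound this by a dual solution of the usual assignment relaxation~\cite{LST}.

Let $\alpha$ be the coefficients that attain $F_i$. Extend $\pi_i$ by giving machine $(i,r)$ the price $\alpha_r/M$, so that the prices sum to $\rho$. In an optimal schedule, the sum over all jobs of time multiplied by price is then at most $\rho\cdot\OPT$. By $(*)$ the auxiliary jobs of $i$ contribute $\Phi_i$.

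A game job of type $j$ contributes at least $\alpha_{r_i(j)}w_{ij}$. On $(i,r_i(j))$ this is an equality. On machine $i$ it follows from \eqref{eq:adm}, and on another public machine from the choice of $B$. On a register of another server it follows from $M\ge w_{ij}$. So the game jobs contribute at least $F_i$, and $\Phi_i+F_i\le\rho\cdot\OPT$.
\end{proof}

\subsection{From online algorithms to strategies}

Let $\A$ be a $\rho$-competitive algorithm for $\J$. We first show how the adversary tests a single server.

\begin{lemma}\label{le:test}
Suppose that only game jobs and blockers have been released, and that each blocker type has been released at least $b^-$ and at most $b^+$ times. Suppose that $\A$ has put all blockers of $i$ on machine $i$, and let $x$ be the remaining load of this machine. Let $T\ge\max\{ML_i,\,ub^+\}$ be a multiple of $u$, and let $y=\min\{b^-,\lfloor T/M\rfloor\}$. Then
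\begin{equation}\label{eq:test}
x\le T/M+(s-1)B(T-yM).
\end{equation}
In particular, $x\le L$ for every integer $L$ with $\max\{L_i,\,b^+/H\}\le L\le b^-$.
\end{lemma}
\begin{proof}
We build an offline schedule. Put the game jobs on the registers of $i$. On each public machine $i'\ne i$, put $y$ blockers of $i$ with target $i'$. Put every other blocker on its private machine. No load exceeds $T$.

Now release fillers of $i$ that bring machine $i$, and every private machine with positive price $\pi_i$, to load exactly $T$. This is possible because their loads are multiples of $u$. The extended list has $\OPT\le T$. Machines of positive price hold only auxiliary jobs of $i$, and all of them are full except for the public machines $i'\ne i$. Hence, by $(*)$,
$$\Phi_i=(\rho-1/M)T-(s-1)B(T-yM).$$
By Lemma~\ref{le:tree}(b), $\A$ puts all the fillers on machine $i$. So $x+\Phi_i\le\rho T$, which is \eqref{eq:test}. The last statement is the case $T=ML$.
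\end{proof}

The test needs a supply of blockers, and $\A$ might put a blocker on its target. We prevent this by releasing blockers only when their target has little room. Call server $i$ \emph{nearly full} if $L_i-x_i<M$.

\begin{lemma}\label{le:lower}
From $\A$ one obtains a strategy for the scheduler, computable if $\A$ is, with the following property. In a play that the adversary divides into rounds, it keeps $x_i\le L_i$ for all $i$ as long as
\begin{itemize}
\item[(R1)] after each job of round $N$, all levels lie between $KN/2$ and $2KN$; and
\item[(R2)] when round $N\ge2$ begins, each server has been nearly full at the end of some round $N'$ with $N/15\le N'<N$.
\end{itemize}
\end{lemma}
\begin{proof}
We give $\A$ the game jobs interleaved with blockers, and copy its decisions on the game jobs. By Lemma~\ref{le:tree}(b) it uses only public machines. Along the way we show that it never puts a blocker on its target. If it did, then at the first such moment Lemma~\ref{le:test} would apply to the target with $x\ge x_i+M$, where $i$ is the target.

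Before round $1$ we make $30K$ sweeps, each releasing one blocker of every type. All levels are zero at this stage. In the first sweep, \eqref{eq:test} with $T=u$ gives
$$x\le\frac{1+(s-1)BM}{H}<M.$$
In sweep $p\ge2$ we may take $L=\lceil p/H\rceil\le p-1$, which gives $x\le K<M$. So no blocker goes to its target.

At the end of round $N$ we consider every nearly full server $i$, and raise the number of blockers of each type with target $i$ to $30KN$. By the initial sweeps and (R2), we have $b^-\ge2KN$ during round $N$ and during this replenishment. We also have $b^+/H\le30KN/60=KN/2$. By (R1), Lemma~\ref{le:test} therefore applies with $L=L_i$ to every server $i$. It gives $x_i\le L_i$ after each game job. It also rules out a new blocker on a nearly full target, since $x_i+M>L_i$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given a two-counter program, make it regular by Lemma~\ref{le:regular}, form its game, and construct $\J$. We may take $s=k=10$ and $B=50$ for every program. This gives $\rho_0=250600$ and $m_0=10+2^{2(\rho_0-1)}$.

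If the program does not halt, Lemmas~\ref{le:sched} and~\ref{le:upper} give a $\rho_0$-competitive algorithm.

Suppose that it halts and that such an algorithm exists. Apply the strategy of Lemma~\ref{le:lower} to the honest play of a halting run. Condition (R1) holds because all weights lie between $K-Q$ and $K+Q$. Condition (R2) follows by induction on the rounds. Indeed, by Lemma~\ref{le:adv} every server other than guards $4,6,8$ is nearly full after each round. These three guards are nearly full whenever the corresponding counter is zero, and the program is regular. So the strategy keeps $x_i\le L_i$ even at the fatal instruction, contrary to Lemma~\ref{le:adv}.

Finally, $\rho(\J)>\rho_0$ holds exactly when $\rho_N(\J)>\rho_0$ for some $N$. This is a recursively enumerable condition.
\end{proof}

It follows that no computable function of $\J$ bounds the number of jobs that the adversary needs to force a ratio above $\rho_0$. Such a bound does exist once an error $\epsilon$ is permitted, as we show in Appendix~\ref{ap:scheme}. The two further impossibility results are proved in Appendices~\ref{ap:noncomp} and~\ref{ap:copies}.

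\section{Concluding Remarks}

Offline, an optimal schedule can always be found by exhaustive search. We have shown that online scheduling has no counterpart to this, even with finitely many job types on a fixed set of machines.

Our results do not settle the questions of~\cite{CYZ,MW} for identical machines, where they were first asked. The reductions choose the job types freely and use infinite processing times. They concern deterministic algorithms and the ratio without an additive constant. The number $m_0$ is enormous, because private machines cost exponentially many leaves, and we have not tried to reduce it. It would be interesting to know whether the exact problem is decidable for two unrelated machines, and whether the ratio over all numbers of identical machines is a computable real number.

\begin{thebibliography}{99}\small
\bibitem{AKL} B.~Aminof, O.~Kupferman and R.~Lampert. Reasoning about online algorithms with weighted automata. \emph{ACM Trans. Algorithms} 6(2), 2010.
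\bibitem{AAFPW} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM} 44(3), 1997.
\bibitem{ANR} Y.~Azar, J.~Naor and R.~Rom. The competitiveness of on-line assignments. \emph{J. Algorithms} 18(2), 1995.
\bibitem{BV} M.~B\"ohm and P.~Vesel\'y. Online chromatic number is PSPACE-complete. \emph{Theory Comput. Syst.} 62, 2018.
\bibitem{BI} W.~Burley and S.~Irani. On algorithm design for metrical task systems. \emph{Algorithmica} 18, 1997.
\bibitem{CPKS} K.~Chatterjee, A.~Pavlogiannis, A.~K\"o{\ss}ler and U.~Schmid. Automated competitive analysis of real-time scheduling with graph games. \emph{Real-Time Syst.} 54, 2018.
\bibitem{CYZ} L.~Chen, D.~Ye and G.~Zhang. Approximating the optimal competitive ratio for an ancient online scheduling problem. arXiv:1302.3946, 2013.
\bibitem{EJS} T.~Ebenlendr, W.~Jawor and J.~Sgall. Preemptive online scheduling: optimal algorithms for all speeds. \emph{Algorithmica} 53, 2009.
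\bibitem{FW} R.~Fleischer and M.~Wahl. On-line scheduling revisited. \emph{J. Scheduling} 3, 2000.
\bibitem{Gam} D.~Gamarnik. On deciding stability of constrained homogeneous random walks and queueing systems. \emph{Math. Oper. Res.} 27, 2002.
\bibitem{Gra} R.~L.~Graham. Bounds for certain multiprocessing anomalies. \emph{Bell System Tech. J.} 45, 1966.
\bibitem{GMMW} E.~G\"unther, O.~Maurer, N.~Megow and A.~Wiese. A new approach to online scheduling: approximating the optimal competitive ratio. \emph{Proc. SODA}, 2013.
\bibitem{HB} N.~Hasrati and S.~Ben-David. On computable online learning. arXiv:2302.04357, 2023.
\bibitem{Jan} P.~Jan\v{c}ar. Undecidability of bisimilarity for Petri nets and some related problems. \emph{Theoret. Comput. Sci.} 148, 1995.
\bibitem{LST} J.~K.~Lenstra, D.~B.~Shmoys and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Program.} 46, 1990.
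\bibitem{MW} N.~Megow and A.~Wiese. Competitive-ratio approximation schemes for minimizing the makespan in the online-list model. arXiv:1303.1912, 2013.
\bibitem{Min} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Rog} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.
\bibitem{XT} J.~Xiao and Z.~Tan. Improved lower bounds for online parallel machine scheduling. arXiv:2611.32565, 2026.
\end{thebibliography}

\appendix

\section{A competitive scheme for every set of job types}\label{ap:scheme}

The schemes of~\cite{CYZ,MW} merge small jobs into larger ones, which may leave the set $\J$. We keep their ideas of grouping jobs and forgetting the distant past, but group only jobs of the same type.

\begin{theorem}\label{th:scheme}
Given $\J$ and a rational $0<\epsilon\le1$, one can compute an integer $N$ and a computable online algorithm with ratio at most $\rho_N(\J)+\epsilon$. In particular, $\rho_N(\J)\le\rho(\J)\le\rho_N(\J)+\epsilon$.
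\end{theorem}
\begin{proof}
Suppose that there are $d$ types and that all finite times are integers between $1$ and $p$. Put
$$R=\lceil mp((m+1)d+2)/\epsilon\rceil,\qquad N=R^{R+1}+d.$$
By exhaustive search, compute $\rho_N=\rho_N(\J)$ and a rule $\A$ that attains it. Putting each job on its fastest machine shows that $\rho_N\le m$.

We maintain $R$ simulated schedules of the whole list, numbered $0,\dots,R-1$. Initially they all follow $\A$. After job number $R^h$, for $h\ge1$, schedule $h\bmod R$ restarts with group size $b=R^{h-1}$. From then on it divides the jobs of each type into consecutive groups of $b$. The first job of a group is presented to a fresh execution of $\A$, and the whole group goes to the machine chosen. No execution sees more than $N$ jobs.

Take an optimal schedule of the real list, divide the number of jobs of each type on each machine by $b$, and round up. This shows that the list seen by an execution has optimum at most $\OPT/b+dp$. The execution therefore adds at most $\rho_N(\OPT+bdp)$ to any machine.

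The real algorithm puts each job on a machine that has fewer jobs of its type than the average over the simulated schedules, the new job being counted in the average. On every machine its load then exceeds the average load by at most $dp$. For the first $R$ jobs it coincides with $\A$.

Suppose that $t>R$ jobs have arrived. All current group sizes are at most $t/R$. The latest restarts of the schedules took place at distinct powers of $R$. So on any machine, the loads left from before these restarts sum to at most $2pt$. The real makespan is thus at most
$$\rho_N\OPT+\frac{mdpt}R+\frac{2pt}R+dp\le\rho_N\OPT+\frac{\epsilon t}m\le(\rho_N+\epsilon)\OPT.\qedhere$$
\end{proof}

\section{A problem without a computable optimal algorithm}\label{ap:noncomp}

\begin{theorem}\label{th:noncomp}
There are a finite set $\J$ of job types and an integer $\rho=\rho(\J)$ such that $\rho$-competitive online algorithms exist, but none of them is computable.
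\end{theorem}
\begin{proof}
Fix disjoint recursively enumerable sets $W_0,W_1$ such that no decidable set contains $W_0$ and avoids $W_1$~\cite{Rog}. Take a two-counter program that first increments $z_1$ any number of times, then executes an instruction $\mathit{ask}$, and continues deterministically. It has two fatal instructions $\mathit{halt}_0,\mathit{halt}_1$, after which it stops. By~\cite{Min} we can arrange that, if $z_1=2^x$ at $\mathit{ask}$, it reaches $\mathit{halt}_b$ exactly when $x\in W_b$. Make the program regular, and extend its game as follows.
\begin{itemize}
\item Add guards $Y_0,Y_1$, each with a pump defined as before. On these guards the start has weight $K+1$, and the other instructions have weight $K$. The instruction $\mathit{ask}$ costs $K+2$ on both, and $\mathit{halt}_b$ costs $K+1$ on $Y_b$.
\item Add a type called a \emph{question}. It costs $2$ on $Y_0$ and on $Y_1$, and $\beta$ on server $0$. It adds weight $1$ to register $0$ of $Y_0$ and of $Y_1$. On every other server it adds weight $K$ to a register of its own.
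\end{itemize}
Construct $\J$ and $\rho$ as in Section~\ref{se:instance}, with $B=K$.

\smallskip
\noindent\textbf{An optimal algorithm.} Follow Lemma~\ref{le:sched}, treating questions as a twelfth type of pump. Thus a question goes to $Y_0$ or $Y_1$ if it is among the first $a$ questions, and to server $0$ otherwise. The estimates for servers $0,\dots,9$ are unchanged, provided no fatal instruction is accepted.

Let $\sigma_b$ be the value of register $0$ of $Y_b$, minus $Ka$, minus the cost of the instructions and questions on $Y_b$. It suffices to keep $\sigma_0,\sigma_1\ge0$. Once the start is accepted, $\sigma=(1,1)$. A question that is due on a guard goes to one with the larger $\sigma_b$. It adds $1$ to both values and subtracts $2$ from that one, which is safe while $\sigma_0+\sigma_1\ge2$. We add two ways of escaping to Case 3, where no question has gone to server $0$.

If the instruction is $\mathit{ask}$ and some $\sigma_b$ equals $2$, escape by putting it on $Y_b$. Otherwise $\sigma=(1,1)$ and we accept it. Let $b^*$ be the index of the fatal instruction that the program will reach from this point, or $0$ if it reaches none. From now on, break ties by putting questions on $Y_{1-b^*}$. This keeps $\sigma_{b^*}\ge1$. If an enabled fatal instruction arrives, it is $\mathit{halt}_{b^*}$, and we escape by putting it on $Y_{b^*}$.

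Both escapes keep $\sigma_0,\sigma_1\ge0$, and no step after the start decreases their sum. By Lemmas~\ref{le:upper} and~\ref{le:tree}(b), a $\rho$-competitive algorithm exists and $\rho(\J)=\rho$.

\smallskip
\noindent\textbf{No computable one.} Suppose that a computable algorithm is $\rho$-competitive, and take the strategy of Lemma~\ref{le:lower}. Given $x$, play honestly the run that reaches $\mathit{ask}$ with $z_1=2^x$, and release one question at the end of that round, say round $N$. Conditions (R1) and (R2) hold as before, since the new guards are nearly full after every round. The proof of Lemma~\ref{le:adv} still applies, because $\mathit{ask}$ would give $Y_b$ load $KN+2$ at level $KN+1$. The question does not fit on server $0$. So it goes to a guard $Y_{b(x)}$, and $b(x)$ is computable.

If $x\in W_{b(x)}$, continue the honest play until $\mathit{halt}_{b(x)}$ arrives, in round $N'$. On $Y_{b(x)}$ it would give load $KN'+3$ at level $KN'+2$, and it fits nowhere else either. Hence $x\notin W_{b(x)}$ for all $x$. The decidable set $\{x:b(x)=1\}$ then contains $W_0$ and avoids $W_1$, a contradiction.
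\end{proof}

\section{An arbitrary number of machines}\label{ap:copies}

Let $\J^n$ be obtained from $\J$ by replacing every machine with $n$ identical copies.

\begin{theorem}\label{th:copies}
No algorithm, given $\J$ and a rational $\epsilon>0$, computes a number within $\epsilon$ of $\sup_n\rho(\J^n)$.
\end{theorem}

In Section~\ref{se:real} a long computation makes the makespan large, so the final excess is relatively small. Here we spread the computation over many machines and keep the makespan bounded. This calls for a second game, whose capacities come from bin packing.

\subsection{A game with bins}

We rewrite a two-counter program so that \emph{updates} and \emph{checks} alternate. An update changes at most one counter, by $\pm1$. A check verifies $z_h\le0$, or $z_h\ge0$, or nothing. A decrement is followed by the check $z_h\ge0$, and a zero test becomes the check $z_h\le0$.

Each state is either entered by exactly one update and left only by checks, or entered only by checks and left only by updates. The start is an update that changes no counter and leaves no state. There is one fatal instruction. It is a check that verifies nothing and enters a final state of its own.

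Each of the four possible conditions $g$ has the form $\#U_g\le\#V_g$. Here $U_g$ and $V_g$ are the increments and the decrements of one counter, in one order or the other, and $\#$ counts occurrences. By adding unreachable instructions we may assume that each $V_g$ is nonempty.

The servers are $\mathsf A,\mathsf B,\mathsf S,\mathsf S'$ and a guard for each condition $g$. Every job costs $4$ on its \emph{home} server. The other finite costs are as follows.
\begin{center}
\begin{tabular}{|l|c|l|}\hline
job & home & other servers\\\hline
update & $\mathsf A$ & $1$ on $\mathsf B$; the start also costs $2$ on $\mathsf S$\\
check & $\mathsf B$ & $1$ on $\mathsf A$; $1$ on $g$ if it verifies $g$; $2$ on $\mathsf S'$ if it is fatal\\
pump of $g$ & $g$ & $1$ on $\mathsf B$\\\hline
\end{tabular}
\end{center}

Each server has several \emph{pools} of bins of size $7$. A pool admits only the jobs listed for it. A bin has price $4$ unless stated otherwise.
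\begin{itemize}
\item $\mathsf A$ has a pool for each state entered by an update. This update has size $4$, and the checks leaving the state have size $2$. If the update belongs to $V_g$, the pump of $g$ has size $1$.
\item $\mathsf B$ has a pool for each state entered by checks. These have size $4$, and the updates leaving the state have size $3$. Bins in the pool of the final state have price $2$.
\item Guard $g$ has one pool, in which its pump has size $4$ and the updates in $U_g$ have size $3$.
\item $\mathsf S$ has one pool for the start, and $\mathsf S'$ has one for the fatal check. In both, the job has size $4$ and a bin has price $1$.
\end{itemize}
Each server also has a pool of price $0$. It admits, with size $1$, the types that occur in none of the other pools of that server.

The capacity $F_i$ is now the least total price of bins of server $i$ that hold all released jobs. No two jobs of size $4$ share a bin. Hence $F_i\ge I_i$, where $I_i$ is the total price of one bin for each such job. For $\mathsf A$, $\mathsf B$ and the guards, $F_i=I_i$ if the smaller jobs of the priced pools fit into these bins, and $F_i\ge I_i+4$ otherwise.

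\begin{lemma}\label{le:bins}
The scheduler can keep $x_i\le F_i$ on every list if the program does not halt. If it halts, one fixed list defeats every scheduler.
\end{lemma}
\begin{proof}
Suppose that the program halts. Release a halting run, with one pump of $g$ after each update in $V_g$. Then $F_i=I_i$ always holds for $\mathsf A$ and $\mathsf B$, and it holds for $g$ whenever $g$ is verified. Servers $\mathsf S$ and $\mathsf S'$ have capacity at most $1$. By induction every job must go home, so $x_i=I_i$ on $\mathsf A$, $\mathsf B$ and the guards. The fatal check costs $4$ on $\mathsf B$ but raises $F_{\mathsf B}$ only by $2$, so it fits nowhere.

Suppose that the program does not halt. The scheduler sends all jobs home until an instruction fits on another server, and then escapes by putting it there. We claim that the instructions sent home before the escape form a run.

A second start fits on $\mathsf S$. An instruction that leaves a state other than the current one needs an extra bin in the pool of that state, so it fits on $\mathsf A$ or $\mathsf B$ away from home. Finally, consider a check of $g$ that leaves the current state, and let $P_g$ be the number of pumps of $g$. Without an extra bin, every priced bin of $\mathsf A$ holds an update and a check, and has room for one pump. So if the check does not fit on $\mathsf A$, then $P_g\le\#V_g$. If it does not fit on $g$, then $\#U_g\le P_g$. In that case it is enabled, which proves the claim. In particular no fatal check goes home before the escape, and $x_i\le I_i$ until then.

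After the escape all jobs go home, with the following exceptions.
\begin{itemize}
\item The next two checks go to $\mathsf A$. Fatal checks after those go alternately to $\mathsf B$ and $\mathsf S'$, beginning with $\mathsf B$.
\item If the escaping job was a check, the next update goes to $\mathsf B$. If it escaped to a guard $g$, the next pump of $g$ also goes to $\mathsf B$.
\end{itemize}

Server $\mathsf A$ receives at most three checks. Once an update has gone elsewhere, $x_{\mathsf A}\le I_{\mathsf A}$. Until then, a check is on $\mathsf A$ only if the escape was to $\mathsf A$ or the checks outnumber the updates. In both cases $F_{\mathsf A}\ge I_{\mathsf A}+4$.

On $\mathsf B$, each check placed elsewhere raises $I_{\mathsf B}-x_{\mathsf B}$ by at least $2$. So an escaping check pays for the update and the pump that may follow. An update that escapes to $\mathsf B$ fits there, and nothing more goes to $\mathsf B$ until two checks have gone to $\mathsf A$. In all cases these two checks leave a surplus of at least $3$. A later fatal check on $\mathsf B$ uses $2$ units of it, and the next fatal check restores them.

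A guard that takes the escaping job has $x_g\le I_g$ again from its next pump on. Server $\mathsf S$ takes at most the escaping job, and $\mathsf S'$ takes at most every second fatal check.
\end{proof}

\subsection{The machines}

\begin{proof}[Proof of Theorem~\ref{th:copies}]
Let $p$ be the total number of pools, and put $\rho=256p$ and $\Lambda=224p$. Thus $8\Lambda=7\rho$. Take the tree and the tree jobs for $\rho$.

Each pool becomes a private machine, on which a game job takes time equal to its size. Each server becomes a public machine, on which a job of cost $c$ takes time $8c$. For a server $i$, let $\pi_i$ be the bin price on its own pools and $32$ on the pools of other servers. Give price $1$ to further unused leaves until $\pi_i$ sums to $\Lambda$. For every $\mu$ with $\pi_i(\mu)>0$, add a filler of $i$ that takes time $7$ on $\mu$ and has cost $\pi_i(\mu)$ on $i$. Finally, if there are $m'$ machines so far, add $32m'$ \emph{spare} machines. On these, every job other than a tree job takes time $8\rho$. This defines $\J$.

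The proof of Lemma~\ref{le:tree} carries over to $\J^n$. In (a), each leaf distributes its jobs cyclically among its copies. In (b), the adversary releases $n$ times as many jobs.

\smallskip
\noindent\textbf{Case 1.} The program does not halt. We show that $\rho(\J^n)\le\rho$ for all $n$. Tree jobs are handled by Lemma~\ref{le:tree}(a).

While $\OPT\le7$, assign game jobs to servers by Lemma~\ref{le:bins}, and fillers to their own server. An optimal schedule now uses only private machines, and a filler occupies a whole machine. The machines that hold game jobs have total price $\pi_i$ at least $F_i$. Indeed, a machine of price $32$ holds at most seven jobs, and each could be given its own bin of server $i$ at price at most $4$. So the fillers of $i$ cost at most $n\Lambda-F_i$, and server $i$ receives total cost $X\le n\Lambda$.

All costs are powers of two, at most $32$. Pair jobs of cost $1$ online into cells of size $2$, pair cells and jobs of size $2$ into cells of size $4$, and so on. This opens exactly $\lceil X/32\rceil$ cells of size $32$. Distribute them cyclically among the copies of machine $i$, so that each copy has load at most $8\Lambda=7\rho$. If a filler has been released, then $\OPT=7$ and this suffices. Otherwise there are at most $7np$ game jobs, so $X\le32np$ and each copy has load at most $256p=\rho$.

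Once $\OPT\ge8$, distribute all further game jobs and fillers cyclically among the spare machines. Their number is at most $n\,\OPT\,(m'+32m'/(8\rho))$. Each spare machine therefore gets at most $\lceil\OPT/16\rceil\le\OPT/8$ jobs, for a load of at most $\rho\cdot\OPT$.

\smallskip
\noindent\textbf{Case 2.} The program halts. Let $n$ be the length of the list from Lemma~\ref{le:bins}, and suppose that an algorithm for $\J^n$ has ratio less than $\rho+1/(8\rho)$.

Consider any list of game jobs and fillers with $\OPT\le7$. Loads are integers, so the makespan of the algorithm is at most $7\rho$. In particular it uses no spare machine. It uses no private machine either. For the list fits on the spare machines within time $8\rho$, and the tree adversary with $T=8\rho$ would then force a ratio of at least $\rho+1/(8\rho)$.

After any prefix of the list from Lemma~\ref{le:bins}, take a cheapest packing for a server $i$. Release one filler of $i$ for every unused machine of positive price. The extended list has $\OPT\le7$. Its fillers cost $n\Lambda-F_i$ in total, and they all go to copies of machine $i$. These copies take total cost at most $n\Lambda$, so $x_i\le F_i$. This holds for every prefix and every $i$, contrary to Lemma~\ref{le:bins}.

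\smallskip
Thus $\sup_n\rho(\J^n)$ is at most $\rho$ if the program does not halt, and at least $\rho+1/(8\rho)$ if it does. An approximation with $\epsilon=1/(24\rho)$ would decide halting.
\end{proof}

\end{document}
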